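\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

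\begin{document}

\title[Traces of CM values as residues]{Traces of CM values of modular functions as residues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bruinier and Funke showed that the Kudla--Millson theta lift of a weakly holomorphic modular function is a generating series for its traces of CM values. We give a short proof of their theorem, for all levels and including the non-holomorphic terms. It rests on the observation that the traces of negative index, like those of positive index, are residues of one elementary differential form at the roots of binary quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

Zagier \cite{Za2} discovered that the values of $J(z)=j(z)-744$ at imaginary quadratic points of the upper half plane $\h$ are governed by a modular form of half-integral weight. Denote by $\calQ_D$ the positive definite integral binary quadratic forms of discriminant $-D$, and by $\alpha_Q\in\h$ the root of such a form $Q$. Let $\bt_J(D)$ be the sum of the $J(\alpha_Q)$ over the $\PSL_2(\Z)$-classes in $\calQ_D$, each divided by the order of its stabilizer. Then
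\[
-q^{-1}+2+\sum_{D>0}\bt_J(D)q^D \qquad (q=e(\tau)=e^{2\pi i\tau},\ \tau=u+iv\in\h)
\]
is weakly holomorphic of weight $3/2$ on $\G_0(4)$. With $1$ in place of $J$ the traces are class numbers. Their generating series becomes modular only after a non-holomorphic correction \cite{Za1}, built from $\beta(c)=\int_1^\infty \lambda^{-3/2}e^{-c\lambda}\,d\lambda$.

Continuing the work of Funke \cite{Fu}, Bruinier and Funke \cite{BF} obtained both results from the integral
\[
I(\tau,f)=\int_{\G\bs\h}f(z)\,\Theta(\tau,z)
\]
of a modular function $f$ against the theta series of Kudla and Millson \cite{KM}. Their main theorem, \cite[Theorem~4.5]{BF}, gives the complete Fourier expansion of $I(\tau,f)$ for every $f$ with poles only at the cusps, on a modular curve of any genus. In the present paper we give a short proof of that theorem, which is Theorem~\ref{main} below.

The following special case is \cite[Theorem~1.1]{BF}, with the non-holomorphic part written out. Let $p$ be $1$ or a prime, and let $\G_0^*(p)\subset\PSL_2(\R)$ be generated by $\G_0(p)$ and $W_p\colon z\mapsto-1/pz$. For a function $f$ invariant under this group, define $\bt_f^*(D)$ like $\bt_J(D)$, using classes and stabilizers under $\G_0^*(p)$ of the forms $[a,b,c]\in\calQ_D$ with $p\mid a$. We extend the divisor sum $\sigma_1$ by $\sigma_1(0)=-1/24$, and by zero at non-integers.

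\begin{theorem}[Bruinier--Funke]\label{intro}
Let $f(z)=\sum_{n\gg-\infty}a(n)e(nz)$ be a weakly holomorphic modular function for $\G_0^*(p)$. Then
\begin{align*}
G(\tau,f)&=\sum_{D>0}\bt_f^*(D)q^D+\sum_{n\ge0}\bigl(\sigma_1(n)+p\sigma_1(n/p)\bigr)a(-n)\\
&\quad-\sum_{m,n>0}m\,a(-mn)q^{-m^2}
+\frac{a(0)}{16\pi\sqrt v}\sum_{m\in\Z}\beta(4\pi m^2v)q^{-m^2}
\end{align*}
transforms with weight $3/2$ under $\G_0(4p)$, and $q^n$ occurs only if $-n$ is a square modulo $4p$. For $a(0)=0$ it is a weakly holomorphic modular form.
\end{theorem}

The proof in \cite{BF} breaks each Fourier coefficient into orbital integrals of four types. Two types are unfolded and evaluated with the current equation for Kudla's Green function \cite{Ku}, extended to test functions of exponential growth. The hardest type belongs to the geodesics joining two cusps and produces the principal part. It requires an estimate for a sum over $\G$, a tabulated Fourier transform, Poisson summation, and the limit of a series of error functions \cite[Lemmas~5.1--5.3]{BF}. For vanishing constant terms, Bruinier and Li \cite{BL} later gave a second proof that the series of traces is modular. It depends on Borcherds products, their expansions at all cusps, and Borcherds' modularity criterion, and it does not evaluate the theta integral.

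We use only the theorems of Stokes and Cauchy to find the traces. Every non-zero lattice vector gives a polynomial $Q$ of degree at most two, and its term in the theta series has, up to sign, the primitive
\[
\psi=\frac1{2\pi i}\,e^{-\pi t|Q(z)|^2/y^2}\left(\frac{Q'(z)}{Q(z)}+\frac iy\right)dz .
\]
Here $z=x+iy$, and $t$ is a multiple of $v$. The exponential equals $1$ at a root of $Q$, so a root in $\h$ contributes a CM value of $f$. At the cusp $\infty$, only the $Q$ of degree at most one survive. On the line $y=T$ we have $\bar z=z-2iT$, so the restriction of $\psi$ to this line continues meromorphically to $\C$. If $Q$ is linear, the continuation has one pole, at the real root $r$ of $Q$. Now the principal part $P$ of $f$ grows in the upper half plane but decays in the lower one. We therefore move the line from $y=T$ to $y=-T$, and what remains in the limit is $-P(r)$. These residues make up the traces of negative index. No Green function, current, error function, or unfolding of an integral over $\G\bs\h$ is needed.

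Several ingredients are known. The form $\psi$ is a multiple of the derivative of Kudla's Green function, and \cite{BF} already combines it with Stokes' theorem for infinite geodesics and isotropic vectors. Alfes-Neumann and Schwagenscheidt \cite[Theorem~3.1]{AS} apply Stokes' theorem to a whole Fourier coefficient and obtain the CM values as residues, as we do. In their proof $f$ is meromorphic and vanishes at the cusp, so no term arises there. Residues in the lower half plane are used by Zemel \cite[Section~10]{Ze} for the cusp terms of a different pairing. The convergence of the theta integral is due to Funke \cite{Fu}, and we shorten his Poisson summation argument. The step which appears to be new is the evaluation of the cusp terms in Proposition~\ref{split}.

The proof of Theorem~\ref{main} quotes no result of these papers. The transformation law of theta series is quoted, and serves only to deduce the statements on modularity.

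\section{Preliminaries}

Every isotropic rational quadratic space of signature $(1,2)$ can be realized as
\[
V=\left\{X=\mat{x_1}{x_2}{x_3}{-x_1}\in M_2(\Q)\right\},\quad q(X)=N\det X,\quad (X,Y)=-N\tr(XY),
\]
with a positive integer $N$ (called $d$ in \cite{BF}). The group $\PSL_2(\R)$ acts on $V(\R)$ by $g.X=gXg^{-1}$. We fix an even lattice $L\subset V$, an element $h$ of the dual lattice $L^\#$, and a group $\G\subset\PSL_2(\R)$ which is commensurable with $\PSL_2(\Z)$ and preserves $L+h$. This includes the images in $\PSL_2(\R)$ of all groups allowed in \cite{BF}. Put $M=\G\bs\h$ and $L_{h,n}=\{X\in L+h;\ q(X)=n\}$. By reduction theory, $\G\bs L_{h,n}$ is finite for $n\ne0$.

To $X\in V(\R)$ we attach the functions
\[
Q_X(z)=x_2+2x_1z-x_3z^2,\qquad s_X=\frac{x_2+2x_1x-x_3|z|^2}{y},\qquad \rho_X=\frac{|Q_X(z)|^2}{y^2}.
\]
The quantities $Q_X(z)$ and $ys_X$ are the determinants of the column $X\binom z1$ against $\binom z1$ and $\binom{\bar z}1$. Hence $s_X$ and $\rho_X$ are invariant under $(X,z)\mapsto(g.X,gz)$. Expanding, one finds
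\begin{equation}\label{ids}
s_X=\frac{Q_X}{y}-iQ_X',\qquad \rho_X=s_X^2-4\det X .
\end{equation}
The number $\sqrt N s_X$ is the $(X,X(z))$ of \cite{BF}, so the majorant at $z$ is
\begin{align}\label{maj}
(X,X)_z&=\tfrac N2(s_X^2+\rho_X)=N\rho_X+2q(X)\\
&=N\bigl(Q_X(x)^2/y^2+2(x_1-x_3x)^2+x_3^2y^2\bigr).\notag
\end{align}
For $X\ne0$, the polynomial $Q_X$ has a root in $\h$ exactly when $q(X)>0$. This simple root is the CM point $D_X$. It has the same finite stabilizer $\G_X$ as $X$.

\begin{lemma}\label{tail}
Let $\Lambda\subset V$ be a coset of a lattice and let $\delta>0$. For $x$ in a bounded set and $y\ge1$ we have, with some $C>0$,
\[
\sum_{X\in\Lambda,\ x_3\ne0}e^{-\delta(X,X)_z}=O(e^{-Cy^2}).
\]
\end{lemma}

\begin{proof}
In this sum $|x_3|$ is bounded below. So \eqref{maj} gives $(X,X)_z\gg y^2$, and it also gives $(X,X)_z\ge(X,X)_{x+i}/y^2\gg\|X\|^2/y^2$ for a fixed norm $\|\cdot\|$. The geometric mean of these bounds is $\|X\|$. Thus $(X,X)_z\gg y^2+\|X\|$, and the claim follows.
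\end{proof}

The cusps of $M$ are the $\G$-classes in the set $\Iso(V)\simeq\mathbb P^1(\Q)$ of isotropic lines, where $\infty$ corresponds to $\ell_0=\Q\mat0100$. For each $\ell$ choose $\sigma_\ell\in\SL_2(\Z)$ with $\sigma_\ell.\ell_0=\ell$. Then $\sigma_\ell^{-1}\G_\ell\sigma_\ell$ is generated by a translation $z\mapsto z+\alpha_\ell$, and $\ell_0\cap\sigma_\ell^{-1}.L$ by a vector $\mat0{\beta_\ell}00$, with $\alpha_\ell,\beta_\ell>0$. Put $\eps_\ell=\alpha_\ell/\beta_\ell$. For large $T$, let $M_T$ be obtained from $M$ by removing the image of $\sigma_\ell\{y>T\}$ for one $\ell$ in each class.

A vector $X\in V$ is orthogonal to $\ell$ exactly when
\begin{equation}\label{perp}
\sigma_\ell^{-1}.X=\mat{\mu}{b}{0}{-\mu}
\end{equation}
for some $\mu,b\in\Q$, and then $q(X)=-N\mu^2$. For fixed $\mu$, the $b$ arising from $X\in L+h$ form a coset of $\beta_\ell\Z$, if there are any. The case $\mu=0$ means $X\in\ell$. For $\mu\ne0$ we put
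\[
r_\ell(X)=-b/2\mu ,
\]
the root of the polynomial $b+2\mu z$ attached to \eqref{perp}. Seen from $\ell$, the geodesic $s_X=0$ is the vertical line over this point.

Conversely, let $q(X)=n=-Nm^2$ with $m\in\Q_{>0}$. Then \eqref{perp} holds for exactly two $\ell$, given by the eigenlines of $X$ in $\Q^2$. We write $\ell_X$ for the one with $\mu=m$, so that the other is $\ell_{-X}$. The stabilizer of $X$ fixes both. If $F$ is a $\G$-invariant function of the orthogonal pairs $(X,\ell)$, then summing it over the classes of pairs in two ways gives
\begin{equation}\label{pairs}
\sum_{\ell\in\G\bs\Iso(V)}\ \sum_{X\in\G_\ell\bs(L_{h,n}\cap\ell^\perp)}F(X,\ell)
=\sum_{X\in\G\bs L_{h,n}}\bigl(F(X,\ell_X)+F(X,\ell_{-X})\bigr).
\end{equation}

\section{The Schwartz function and its primitive}

\subsection{Geometric Aspects}

From now on $\tau=u+iv$ is fixed, $t=Nv$, and $\omega=y^{-2}dx\wedge dy$. The Kudla--Millson form, denoted $\varphi^0(\sqrt vX,z)$ in \cite{BF}, is
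\[
\varphi_X=\Bigl(ts_X^2-\frac1{2\pi}\Bigr)e^{-\pi t\rho_X}\,\omega .
\]
For $X\ne0$ we put $\psi_X=\frac1{2\pi i}e^{-\pi t\rho_X}\,\partial\log\rho_X$. Then $g^*\varphi_{g.X}=\varphi_X$ and $g^*\psi_{g.X}=\psi_X$ for $g\in\PSL_2(\R)$. By \eqref{ids},
\begin{equation}\label{psi}
\psi_X=\frac1{2\pi i}\,e^{-\pi t\rho_X}\Bigl(\frac{Q_X'}{Q_X}+\frac iy\Bigr)dz
=\frac{s_X}{2\pi}\,e^{-\pi t\rho_X}\,\frac{dz}{Q_X}.
\end{equation}

\begin{lemma}\label{prim}
Let $X\neq0$.

\textup{(i)} Off the roots of $Q_X$ we have $d\psi_X=-\varphi_X$.

\textup{(ii)} If $q(X)>0$ and $f$ is continuous, the integral of $f\psi_X$ over a positively oriented circle shrinking to $D_X$ tends to $f(D_X)$.

\textup{(iii)} If $q(X)$ is fixed and $\rho_X\ge1$, then $|\psi_X/dz|\ll y^{-1}e^{-\pi v(X,X)_z}$.
\end{lemma}

\begin{proof}
We drop the index $X$. Since $Q$ is holomorphic, the first identity of \eqref{ids} gives $ds\wedge dz=Q\,d(1/y)\wedge dz=Q\,\omega$. The second gives $d(se^{-\pi t\rho})=(1-2\pi ts^2)e^{-\pi t\rho}ds$. This proves (i). Part (ii) follows from the first expression in \eqref{psi}, since $\rho$ vanishes at $D_X$. Part (iii) follows from the second expression and \eqref{maj}, since $|s/Q|=|s|/(y\sqrt\rho)$ and $s^2-\rho$ is fixed.
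\end{proof}

\subsection{Automorphic Aspects}

The theta kernel is the $\G$-invariant $2$-form
\[
\theta_h(\tau,z)=\sum_{n\in\Q}\theta_{h,n}\,q^n,\qquad \theta_{h,n}=\sum_{X\in L_{h,n}}\varphi_X .
\]
By \cite{KM} or \cite[Theorem~4.1]{Bo}, the vector $\Theta=(\theta_h)_{h\in L^\#/L}$ has weight $3/2$ for the Weil representation of $L$. That is, $\theta_h(\tau+1,z)=e(q(h))\theta_h(\tau,z)$ and
\[
\theta_h(-1/\tau,z)=\tau^{3/2}\frac{\sqrt i}{\sqrt{|L^\#/L|}}\sum_{h'\in L^\#/L}e(-(h,h'))\,\theta_{h'}(\tau,z).
\]
If $L$ has level $N_L$, the component $\theta_0$ has weight $3/2$ on $\G_0(N_L)$, with trivial character when $2|L^\#/L|$ is a square, see \cite[Section~1]{Sh}.

\section{The Theta Integral}

We measure $2$-forms by the absolute value of their quotient by $\omega$.

\begin{proposition}\label{growth}
For each $\ell$ there is a $C>0$ such that, uniformly in $x$,
\[
\sum_n\bigl|q^n\,\sigma_\ell^*\theta_{h,n}\bigr|=O(e^{-Cy^2})\qquad(y\to\infty).
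\]
\end{proposition}

\begin{proof}
We may assume $0\le x\le\alpha_\ell$, and we sum over $X\in\sigma_\ell^{-1}.(L+h)$. By \eqref{maj}, the term of $X$ has size
\[
\bigl|ts_X^2-\tfrac1{2\pi}\bigr|\,e^{-\pi v(X,X)_z}\ll e^{-\pi v(X,X)_z/2}.
\]
So Lemma~\ref{tail} disposes of the terms with $x_3\ne0$. The vectors $\mat\mu b0{-\mu}$ with a fixed $\mu$ all belong to the same $n$. Up to a phase they contribute
\[
e^{-2\pi t\mu^2}\sum_{b\in b_0+\beta_\ell\Z}g\Bigl(\frac{b+2\mu x}y\Bigr),\qquad g(s)=\Bigl(ts^2-\frac1{2\pi}\Bigr)e^{-\pi ts^2}.
\]
Since $4\pi^2t\,g$ is the second derivative of $e^{-\pi ts^2}$, the Fourier transform of $g$ is $\hat g(\xi)=-t^{-3/2}\xi^2e^{-\pi\xi^2/t}$, which vanishes at $0$. By Poisson summation, the sum over $b$ is at most $(y/\beta_\ell)\sum_{j\ne0}|\hat g(jy/\beta_\ell)|=O(e^{-Cy^2})$ in absolute value, uniformly in $\mu$. Summing over $\mu$ finishes the proof.
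\end{proof}

Let $f$ be a weakly holomorphic modular function for $\G$. We write its expansion and its principal part at $\ell$ as
\[
f(\sigma_\ell z)=\sum_{\nu\in\alpha_\ell^{-1}\Z}a_\ell(\nu)e(\nu z),\qquad P_\ell(z)=\sum_{\nu<0}a_\ell(\nu)e(\nu z).
\]
The second sum is finite. Hence $P_\ell$ is entire, and $f(\sigma_\ell z)=O(e^{Ay})$ for some $A$. By Proposition~\ref{growth}, the theta integral converges absolutely and may be computed term by term:
\begin{equation}\label{termwise}
I_h(\tau,f):=\int_Mf(z)\,\theta_h(\tau,z)=\sum_nq^n\int_Mf\,\theta_{h,n}.
\end{equation}

\begin{definition}[Modular traces]
For $n>0$ and $m\in\Q_{>0}$ we put
\begin{align*}
\bt_f(h,n)&=\sum_{X\in\G\bs L_{h,n}}\frac{f(D_X)}{|\G_X|},\\
\bt_f(h,0)&=-\frac{\delta_{h,0}}{2\pi}\lim_{T\to\infty}\int_{M_T}f\,\omega,\\
\bt_f(h,-Nm^2)&=-\sum_{X\in\G\bs L_{h,-Nm^2}}\ \sum_{\ell\in\{\ell_X,\ell_{-X}\}}P_\ell\bigl(r_\ell(X)\bigr).
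\end{align*}
Here $\delta_{h,0}$ is $1$ for $h\in L$ and $0$ otherwise.
\end{definition}

These are the traces of \cite[Definitions~4.2--4.4]{BF}, where $r_{\ell_{\pm X}}(X)$ is written $\re(c(\pm X))$. The limit exists, and is unchanged if the cusps are cut off at different heights, because the band $T<y<T'$ at $\ell$ contributes $\alpha_\ell a_\ell(0)(1/T-1/T')$. Another choice of $\sigma_\ell$, even in $\SL_2(\R)$, changes the variable of $P_\ell$ and the point $r_\ell(X)$ by the same affine substitution. So $P_\ell(r_\ell(X))$ and $a_\ell(0)$ depend only on the $\G$-class of the pair $(X,\ell)$.

\begin{theorem}[Bruinier--Funke]\label{main}
For every weakly holomorphic modular function $f$ for $\G$,
\begin{align*}
I_h(\tau,f)&=\sum_{n\ge0}\bt_f(h,n)q^n+\sum_{m>0}\bt_f(h,-Nm^2)q^{-Nm^2}\\
&\quad+\frac1{2\pi\sqrt{Nv}}\sum_{\substack{\ell\in\G\bs\Iso(V)\\ \ell\cap(L+h)\ne\emptyset}}a_\ell(0)\eps_\ell\\
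&\quad+\sum_{m>0}\ \sum_{X\in\G\bs L_{h,-Nm^2}}\frac{a_{\ell_X}(0)+a_{\ell_{-X}}(0)}{8\pi m\sqrt{Nv}}\,\beta(4\pi Nvm^2)\,q^{-Nm^2}.
\end{align*}
In particular, only the first line remains if all $a_\ell(0)$ are zero.
\end{theorem}

\begin{corollary}\label{weak}
Suppose that $\G$ preserves every coset in $L^\#/L$ and that all $a_\ell(0)$ are zero. Then $I(\tau,f)=(I_h(\tau,f))_h$ is a weakly holomorphic modular form of weight $3/2$ for the Weil representation of $L$.
\end{corollary}

\begin{proof}
We need to see that $\bt_f(h,-Nm^2)=0$ for large $m$. Sort its terms by cusps, using \eqref{pairs}. For given $\ell$ and $\mu=\pm m$, the set of points $r_\ell(X)\in\R/\alpha_\ell\Z$ is stable under translation by $\beta_\ell/2m$. Hence the sum of $e(\nu r)$ over this set vanishes once $0<|\nu|\beta_\ell<2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We fix $n$ and compute the coefficient in \eqref{termwise} as the limit of the integrals over $M_T$. The zero vector, if it occurs, has $\varphi_0=-\omega/2\pi$ and contributes $\bt_f(h,0)$. For the other vectors we form
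\[
\Psi=\sum_{0\ne X\in L_{h,n}}\psi_X .
\]
On a compact subset of $\h$, the function $\rho_X$ grows like $\|X\|^2$ for $X\in L_{h,n}$, by \eqref{maj}. So the series converges locally uniformly with all derivatives, apart from the poles of its terms at the points $D_X$. It is $\G$-invariant. Since $f$ is holomorphic, Lemma~\ref{prim}(i) gives $f\sum_{X\ne0}\varphi_X=-d(f\Psi)$.

Take $T$ large, remove small discs around the $D_X$ and the elliptic points from $M_T$, and apply Stokes' theorem. A circle around the image of $z_0\in\h$ lifts to the fraction $1/|\G_{z_0}|$ of a hyperbolic circle around $z_0$. Letting the discs shrink, we obtain from Lemma~\ref{prim}(ii)
\begin{equation}\label{stokes}
\int_{M_T}f\sum_{0\ne X\in L_{h,n}}\varphi_X
=\sum_{\substack{X\in\G\bs L_{h,n}\\ q(X)>0}}\frac{f(D_X)}{|\G_X|}
+\sum_{\ell\in\G\bs\Iso(V)}\int_{iT}^{\alpha_\ell+iT}\sigma_\ell^*(f\Psi).
\end{equation}
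Both signs are positive, because the boundary runs clockwise around the discs and from right to left along $y=T$. The first sum on the right is $\bt_f(h,n)$ for $n>0$, and is empty otherwise.

Consider the integral at $\ell$. For large $T$, the vectors not orthogonal to $\ell$ have $\rho_X\ge1$ along the path, by \eqref{maj}. By Lemmas~\ref{prim}(iii) and \ref{tail} they contribute $O(e^{AT-CT^2})$, which tends to $0$. So only $L_{h,n}\cap\ell^\perp$ matters. By \eqref{perp} this set is empty, and we are done, unless $n=-Nm^2$ with $m\in\Q_{\ge0}$.

Let $m>0$. Then $\G_\ell$ acts freely on $L_{h,n}\cap\ell^\perp$ with finitely many orbits, since a generator moves $r_\ell(X)$ by $\alpha_\ell$. The sum over one orbit turns the integral over a period into an integral over the whole line $\R+iT$, on which $f(\sigma_\ell z)$ is bounded.

\begin{proposition}\label{split}
If $X\perp\ell$ and $q(X)=-Nm^2$ with $m>0$, then
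\[
\lim_{T\to\infty}\int_{\R+iT}\sigma_\ell^*(f\psi_X)=-P_\ell\bigl(r_\ell(X)\bigr)+\frac{a_\ell(0)}{8\pi m\sqrt t}\,\beta(4\pi tm^2).
\]
\end{proposition}

Summing this over $\ell$ and $X$ by means of \eqref{pairs} gives the stated coefficient of $q^{-Nm^2}$. For $m=0$ the remaining vectors lie in $\ell$, and the constant coefficient follows from

\begin{proposition}\label{iso}
If $\ell$ meets $L+h$, then
\[
\lim_{T\to\infty}\ \sum_{0\ne X\in\ell\cap(L+h)}\int_{iT}^{\alpha_\ell+iT}\sigma_\ell^*(f\psi_X)=\frac{a_\ell(0)\eps_\ell}{2\pi\sqrt t}.
\]
\end{proposition}

The two propositions are proved in the next section.
\end{proof}

\section{Boundary Integrals}

\begin{proof}[Proof of Proposition~\ref{split}]
Put $r=r_\ell(X)$ and $c=4\pi tm^2$. The polynomial attached to $\sigma_\ell^{-1}.X$ is $\pm2m(z-r)$. We substitute $z=r+Tw$ with $w\in\R+i$. On this line $|w|^2=w(w-2i)$, so by \eqref{psi} the integral equals
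\[
\int_{\R+i}f\bigl(\sigma_\ell(r+Tw)\bigr)\,k(w)\,dw,\qquad k(w)=\frac1{2\pi i}\Bigl(\frac1w+i\Bigr)e^{-cw(w-2i)} .
\]
The function $k$ does not depend on $T$. It is meromorphic on $\C$ and decays like a Gaussian in horizontal strips. Its only pole is a simple one at $0$, with residue $1/2\pi i$.

Write $f(\sigma_\ell z)=P_\ell(z)+a_\ell(0)+o(1)$, uniformly in $x$ as $y\to\infty$. The error term contributes $o(1)$. For $P_\ell$ we move the line of integration across the pole:
\[
\int_{\R+i}P_\ell(r+Tw)k(w)\,dw=-P_\ell(r)+\int_{\R-i}P_\ell(r+Tw)k(w)\,dw .
\]
The last integral tends to $0$, since $|e(\nu(r+Tw))|=e^{2\pi\nu T}$ on $\R-i$ and $\nu<0$. It remains to find the factor of $a_\ell(0)$. Putting $w=\xi+i$ and discarding the odd part of the integrand, we get
\begin{align*}
\int_{\R+i}k(w)\,dw&=\frac1{2\pi}\int_\R\frac{\xi^2}{1+\xi^2}\,e^{-c(1+\xi^2)}d\xi
=\frac1{2\pi}\int_c^\infty\!\!\int_\R\xi^2e^{-\lambda(1+\xi^2)}\,d\xi\,d\lambda\\
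&=\frac1{4\sqrt\pi}\int_c^\infty\lambda^{-3/2}e^{-\lambda}\,d\lambda=\frac{\beta(c)}{4\sqrt{\pi c}}=\frac{\beta(4\pi tm^2)}{8\pi m\sqrt t}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{iso}]
Now the polynomial is a constant $b\ne0$, and $\sigma_\ell^*\psi_X=e^{-\pi tb^2/y^2}dz/(2\pi y)$. The sum of integrals is therefore
\[
\frac{a_\ell(0)\eps_\ell}{2\pi}\cdot\frac{\beta_\ell}T\sum_{b\ne0}e^{-\pi t(b/T)^2},
\]
where $b$ runs through a coset of $\beta_\ell\Z$. Up to a possibly missing term $\beta_\ell/T$, the second factor is a Riemann sum for $\int_\R e^{-\pi t\xi^2}d\xi=1/\sqrt t$.
\end{proof}

\section{Example}

We deduce Theorem~\ref{intro}. Take $N=1$, $h=0$ and
\[
L=\left\{\mat{b}{2c}{-2a}{-b};\ a,b,c\in\Z,\ p\mid a\right\}.
\]
Here $Q_X(z)=2(az^2+bz+c)$, and $-q(X)=b^2-4ac$ is a square modulo $4p$. The lattice has level $4p$ and $2|L^\#/L|=(8p)^2$, so $I_0(\tau,f)$ has weight $3/2$ on $\G_0(4p)$. It is preserved by $\G=\G_0^*(p)$, which has the single cusp $\ell_0$, with $\alpha_{\ell_0}=1$ and $\eps_{\ell_0}=1/2$. We show that $I_0(\tau,f)=2G(\tau,f)$.

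For $D>0$ both positive and negative definite forms occur in $L_{0,D}$, so $\bt_f(0,D)=2\bt_f^*(D)$. For an integer $m>0$, the vectors in $L_{0,-m^2}\cap\ell_0^\perp$ have $a=0$ and $b=\pm m$. They form $2m$ classes under $\G_{\ell_0}$, whose roots run twice through the points $j/m$ modulo $1$. By \eqref{pairs},
\[
\bt_f(0,-m^2)=-2\sum_{j\bmod m}P_{\ell_0}(j/m)=-2m\sum_{n>0}a(-mn).
\]
By the same count, the non-holomorphic terms of Theorem~\ref{main} add up to $\frac{a(0)}{8\pi\sqrt v}\sum_{m\in\Z}\beta(4\pi m^2v)q^{-m^2}$.

For $\bt_f(0,0)$ we follow \cite[Section~9]{Bo} and \cite[Remark~4.9]{BF}. The Eisenstein series $E_2^*(z)=-\frac3{\pi y}-24\sum_{n\ge0}\sigma_1(n)e(nz)$ has weight $2$ for $\SL_2(\Z)$. Hence
\[
\eta=E_2^*dz+W_p^*(E_2^*dz)=\bigl(E_2^*(z)+pE_2^*(pz)\bigr)dz
\]
is $\G$-invariant, and $d\eta=-\frac6\pi\omega$. Stokes' theorem gives
\[
\bt_f(0,0)=-\frac1{12}\lim_{T\to\infty}\int_{iT}^{1+iT}f\eta=2\sum_{n\ge0}\bigl(\sigma_1(n)+p\sigma_1(n/p)\bigr)a(-n).
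\]
Thus $I_0(\tau,f)=2G(\tau,f)$.

Finally, let $a(0)=0$. Replacing $\G$ by the subgroup which acts trivially on $L^\#/L$ multiplies $I_0(\tau,f)$ by the index. Corollary~\ref{weak} then shows that $G(\tau,f)$ is meromorphic at all cusps. For $p=1$ and $f=J$ this is Zagier's theorem.

\end{document}
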